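\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tot}{{\rm tot}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE Classification of Supersymmetric CFT Cones}\\[4mm]
{\LARGE over Supercosets of Arbitrary Dimension}\\[12mm]
Claude. Autonomous unpublished manuscript\\[20mm]
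{\bf Abstract}
\end{center}
We classify the string backgrounds
$\br^{d-1,1}\times(\cN=1\mbox{ Liouville})\times(\cN=1\mbox{ supercoset }G/H)$
whose coset chiral algebra satisfies the tri-critical Ising criterion for
spacetime supersymmetry. Eguchi, Sugawara and Yamaguchi treated simple $G$ with
$\dim G/H=9-d$, together with some further examples. Here $G$ is any compact
group, and the subgroup, the dimension and the levels are arbitrary.
We show that a system of currents and free fermions has only two kinds of
$\cN=1$ subalgebras with $c=7/10$, attached to the octonions and the
quaternions. The first kind gives the cosets of dimension $9-d$ with isotropy in
$G_2$. The second gives cones of $G_2$, $Spin(7)$ and $Sp(2)$ holonomy for every
simple Lie group at level one, with no bound on $\dim G/H$. Up to two elementary
reductions there is nothing else. The $G_2$ cones include an ADE series whose
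Ramond ground states are counted by the roots. Its $E_6$, $E_7$, $E_8$ members
and their $F_4$ analogue differ from all the six-dimensional coset models.
\end{titlepage}

\section{Introduction}

Strings near a conical singularity of special holonomy are expected to be
described by a background
\begin{equation}
\br^{d-1,1}\times\br_\phi\times\cM~,
\label{vacua}
\end{equation}
where the $\cN=1$ linear dilaton $\br_\phi$ is the radial direction and the
compact $\cN=1$ SCFT $\cM$ is the base. For Calabi--Yau singularities, $\cN=2$
theories supply a large class of bases \cite{GKP}. For $G_2$ and $Spin(7)$
holonomy the role of the $U(1)_R$ current is taken by the tri-critical Ising
and Ising models \cite{SV}, and solvable bases are rare.

The first examples were found in \cite{ES,SY}. Sugiyama and Yamaguchi
\cite{SY} showed that a seven-dimensional supercoset $G/H$ gives spacetime SUSY
if $H$ acts on the coset fermions through $G_2$, and similarly for six
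dimensions and $SU(3)$. Eguchi, Sugawara and Yamaguchi (ESY) \cite{ESY} called
\eqref{vacua} the CFT cone over $G/H$. They went through all cosets with $G$
simple and $\dim G/H=9-d$, added several non-simple ones, and observed that the
outcome mostly agrees with the geometry of the Ricci flat cones. They also
found a $Spin(7)$ model with $\dim G/H=3$, which falls outside this pattern.

Later work has clarified the chiral algebra that supersymmetry requires
\cite{Sriharsha,MMS,FG} and produced heterotic supergravity solutions on the
same cosets \cite{Nolle}. The homogeneous seven-manifolds with invariant $G_2$
structures have been classified \cite{Reidegeld}. In the related problem of
$\cN=3$ strings on $AdS_3\times G/H$, the classification \cite{AGS} is again
restricted to dimension seven. However, criticality constrains only the central
charge, and at low level a coset of very large dimension can have a small
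central charge. To our knowledge it has remained open which supercosets give
supersymmetric cones.

The aim of this paper is to answer this question for the supersymmetry
criterion of ESY, imposed on the coset chiral algebra. We count the $d-2$
transverse flat directions as $U(1)$ factors of $G$. Our result is the
following.

{\em Let $G$ be any compact Lie group at any non-negative levels, and $H$ any
closed connected subgroup. Cancel the factors common to $G$ and $H$, and remove
the symmetric spaces of level zero described in section 3.2. The CFT cone over
$G/H$ is then supersymmetric if and only if one of the following holds.
\begin{description}
\item[(A)] $\dim G/H=7$ and the isotropy representation factors through $G_2$.
\item[(B)] $G$ has a simple factor $S$ of level one, and $G/H$ belongs to one
of the four families of section 3.4. These are fibered, with three-dimensional
fiber, over the Wolf space of $S$.
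\end{description}}

Type B exists for every simple $S$, and the three-dimensional $Spin(7)$ model of
ESY is the case $S=SU(2)$. At the other end, the 114-dimensional coset
$E_8/(E_7\times U(1))$ at level one is the base of a $G_2$ cone. The necessity
part gives the converse of the result of \cite{SY} at positive levels. It also
shows that the agreement with geometry on the existence of supersymmetry holds
for all semi-simple $G$ with $\dim G/H=9-d$.

The method is to solve for the most general spin $3/2$ current, as Kazama and
Suzuki did for $\cN=2$ cosets \cite{KS}. The new step is that unitarity at
$c=7/10$ forces the cubic coupling of this current to be a vector product.
Hurwitz's theorem then leaves two solutions. Both currents are known
\cite{SV,GKO}, and the second was used for $S^3\times K3$ in \cite{FG}. What we
prove is that there are no others. Level-one Wolf space cosets were related to
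the ${\cal SW}(3/2,2)$ algebra at $c<6$ by Naka \cite{Naka}, without a
construction of string vacua.

Section 2 states the criterion. Section 3 contains the classification. In
section 4 we count the supercharges and verify the holonomy algebras of the
cones. In section 5 we count the Ramond ground states of the $G_2$ series.
Section 5 shows in particular that the exceptional members are new, and section
6 discusses extended modular invariants and open problems.

\section{CFT Cones and the Criterion for Spacetime SUSY}

\subsection{General Set Up}

Let $\fg$ be a compact Lie algebra whose simple factors have integer levels
$k_i\geq0$ and dual Coxeter numbers $g_i^*$. On each simple factor we take the
inner product $(~,~)$ to be $k_i+g_i^*$ times the canonical one. On the center
it is any positive inner product. We write
\begin{equation}
\fg=\fh\oplus\fm~,\qquad \fm=\fh^\perp~,\qquad D=\dim\fm~,\qquad
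f(x,y,w)=([x,y],w)~.
\end{equation}
Indices $a,b,c$ refer to an orthonormal basis of $\fm$.

Let $\cV$ be the unitary chiral algebra generated by bosonic currents $J^x$
($x\in\fg$) and by free fermions $\psi^x$ ($x\in\fm$) commuting with them, with
$\psi^x(z)\psi^y(0)\sim(x,y)/z$. The current $J^x$ vanishes exactly when $x$
lies in the sum $\fg_0$ of the level zero factors. We put $\fg_+=\fg_0^\perp$.
Fields are identified with states, and $\ip{~}{~}$ is the hermitian product.

The coset chiral algebra $\cA\subset\cV$ is the commutant of the currents
\begin{equation}
J^x_\tot=J^x-\frac i2f_{xab}\psi^a\psi^b~,\qquad x\in\fh~.
\label{Jtot}
\end{equation}
Its $\cN=1$ supercurrent is \cite{KS}
\begin{equation}
\cG=J^a\psi^a-\frac i6f_{abc}\psi^a\psi^b\psi^c~.
\label{G}
\end{equation}
With the transverse flat directions included in $G$, it is enough to treat
$d=2$. The background charge $Q$ of $\br_\phi$ is then fixed by
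\begin{equation}
c_\cM=\frac{21}{2}-3Q^2~.
\label{crit}
\end{equation}

\subsection{The Criterion}

The condition of ESY for $d=2$ is that $\cM$ contain the tri-critical Ising
model. Their conditions for the smaller holonomies imply it once the flat
directions are included. We state it as follows.
\begin{description}
\item[(S1)] $\cA$ contains a hermitian quasi-primary field $\Phi$ of weight
$3/2$ which generates an $\cN=1$ superconformal algebra with $c=7/10$.
\end{description}
We call its stress tensor $t$, so that
\begin{equation}
\{\Phi_r,\Phi_s\}=2t_{r+s}+\frac{7}{30}\Big(r^2-\frac14\Big)\delta_{r+s,0}~,
\qquad\|\Phi\|^2=\frac7{15}~.
\end{equation}
By unitarity $\cV$ is a sum of NS modules of $(\Phi,t)$ with lowest weight $0$ or
$1/10$ \cite{FQS}. These split into Virasoro modules of weights $0,\,3/2$ and
$1/10,\,3/5$. The fusion rules show that
\begin{equation}
\tau=\begin{cases}+1&\mbox{on the modules }h=0,~3/5~,\\
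-1&\mbox{on the modules }h=1/10,~3/2\end{cases}
\end{equation}
is an automorphism of $\cV$. It is an involution of the type introduced by
Miyamoto \cite{Miyamoto}.

The supercharge is built from the tri-critical spin field of weight $7/16$. Its
OPE has integral powers with $\tau$-even fields and half-integral powers with
$\tau$-odd ones. The construction in \cite{ESY} uses the fact that this spin
field is in the Ramond sector of $\cG$. That is the condition
\begin{description}
\item[(S2)] $\tau\cG=-\cG$.
\end{description}
It cannot be dropped, since (S1) alone holds for every group manifold of
dimension at least seven.

We call the cone {\em supersymmetric} if (S1) and (S2) hold. Vacua in which
$\Phi$ appears only after extending $\cA$ are outside this definition, and we
return to them in section 6.

\section{Classification of Supersymmetric Cones}

\subsection{Preliminary: Tri-critical Ising Currents Made of Currents and
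Fermions}

We first find all $\Phi\in\cV$ that generate the $c=7/10$ algebra, ignoring $H$
and $\cG$. The general hermitian quasi-primary of weight $3/2$ is
\begin{equation}
\Phi=K^a\psi^a+\frac i6\varphi_{abc}\psi^a\psi^b\psi^c~,
\end{equation}
where the $K^a$ are hermitian bosonic currents and $\varphi$ is a real
three-form. Define a product on $\fm$ by $(x\times y,w)=\varphi(x,y,w)$, and set
\begin{equation}
P^x=K^x+\frac i2\varphi_{xbc}\psi^b\psi^c~.
\end{equation}
Then
\begin{equation}
\{\Phi_r,\psi^x_s\}=P^x_{r+s}~,\qquad [P^x_m,\psi^y_s]=-i\psi^{x\times y}_{m+s}~.
\label{comm}
\end{equation}

\noindent{\bf 1. States of weight $1/2$}

By \eqref{comm}, $\Phi_{1/2}\psi^x=0$ and $\Phi_{-1/2}\psi^x=P^x$. Hence
\begin{equation}
\ip{P^x}{P^y}=2\ip{\psi^x}{t_0\psi^y}~.
\label{PP}
\end{equation}
The left side is real, so $t_0$ acts on $\fm$ as a real symmetric operator. Its
eigenvalues can only be $1/10$ and $0$. Call the eigenspaces $\fp$ and $\fn$:
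\begin{equation}
\fm=\fp\oplus\fn~,\qquad n=\dim\fp~.
\end{equation}
For $x\in\fn$, \eqref{PP} gives $P^x=0$, so only the fermions of $\fp$ occur in
$\Phi$. For $x,y\in\fp$ it gives $\ip{P^x}{P^y}=(x,y)/5$.

~

\noindent{\bf 2. States of weight $1$}

On these states $t_0$ has eigenvalues $0$, $1/10$ or $3/5$. A state with
$t_0=3/5$ is the $\Phi_{-1/2}$ descendant of a state of weight $1/2$. This
eigenspace is therefore spanned by the $P^u$ with $u\in\fp$.

Take orthonormal $x,y\in\fp$, and put $w=\psi^x_{-1/2}\psi^y$ and
$p=|x\times y|^2$. We evaluate $\ip{w}{t_0w}$ in two ways. From \eqref{comm},
\begin{align}
\Phi_{1/2}w&=-i\psi^{x\times y}~,\label{down}\\
\Phi_{-1/2}w&=-i\partial\psi^{x\times y}+\psi^y_{-1/2}P^x-\psi^x_{-1/2}P^y~.
\label{up}
\end{align}
We have $\psi^x_{1/2}P^x=0$ and $\|\psi^y_{1/2}P^x\|^2=p$, and likewise with $x$
and $y$ exchanged. The three terms of \eqref{up} are thus orthogonal, with
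squared norms $p$, $\frac15-p$ and $\frac15-p$. It follows that
\begin{equation}
\ip{w}{t_0w}=\frac12\left(\|\Phi_{1/2}w\|^2+\|\Phi_{-1/2}w\|^2\right)=\frac15~.
\end{equation}

On the other hand, $w$ is a product of two $\tau$-odd fields, so it has no
component with $t_0=1/10$. By \eqref{down}, $\ip{P^u}{w}=-i(u,x\times y)$, so its
component with $t_0=3/5$ has squared norm $5p$. This gives $\ip{w}{t_0w}=3p$.
Comparing the two results,
\begin{equation}
|x\times y|^2=\frac1{15}\qquad\mbox{for all orthonormal }x,y\in\fp~.
\label{cross}
\end{equation}

Thus $\sqrt{15}\,x\times y$ is a vector product on $\fp$. By Hurwitz's theorem
(see \cite{BrG}), $\br\oplus\fp$ is one of the four normed division algebras, and
$n=0,1,3$ or $7$. The values $n=0,1$ give $\|\Phi\|^2=0,\,1/5$ and are excluded.
For a unit vector $x\in\fp$ we also obtain
\begin{equation}
\|K^x\|^2=\|P^x\|^2-\frac12\varphi_{xbc}\varphi_{xbc}
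=\frac15-\frac{n-1}{30}=\frac{7-n}{30}~.
\label{Knorm}
\end{equation}

\noindent{\bf 3. The case $n=7$}

Here $K^x=0$, and
\begin{equation}
\Phi_A=\frac{i}{6\sqrt{15}}\,\Omega_{abc}\psi^a\psi^b\psi^c~,
\label{PhiA}
\end{equation}
where $\Omega$ is the octonionic three-form on $\fp$. This is the supercurrent of
$SO(7)_1/(G_2)_1$ \cite{SV}. It commutes with all bosonic currents, so these are
$\tau$-even.

~

\noindent{\bf 4. The case $n=3$}

Choose a basis of $\fp$ with $\varphi_{123}=1/\sqrt{15}$, and define
\begin{equation}
I^a=\frac{\sqrt{15}}2K^a~,\qquad L^a=-\frac i2\epsilon_{abc}\psi^b\psi^c
\qquad(a=1,2,3)~.
\end{equation}
Then $P^a=(2I^a-L^a)/\sqrt{15}$ and $\ip{L^a}{L^b}=\delta^{ab}$, while
\eqref{Knorm} gives $\ip{I^a}{I^b}=\delta^{ab}/2$.

The current $I^a+L^a$ is $\tau$-even, because $P^a$ and $L^a$ are. It is also
orthogonal to every $P^b$. It therefore has $t_0=0$ and commutes with $\Phi$.
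Since $L^a_0\psi^b=i\epsilon_{abc}\psi^c$, the equation $(I^a_0+L^a_0)\Phi=0$ reads
$I^a_0I^b=i\epsilon_{abc}I^c$. So the $I^a$ generate $SU(2)$ at level one, and
\begin{equation}
\Phi_B=\frac1{\sqrt{15}}\left(2I^a\psi^a+i\psi^1\psi^2\psi^3\right)~.
\label{PhiB}
\end{equation}
This is the supercurrent of $SU(2)_1\times SU(2)_2/SU(2)_3$ \cite{GKO}.

The level of an $su(2)$ subalgebra of $\fg_+$ is the sum of the $k_i$ weighted by
the embedding indices. Hence the $I^a$ span the $su(2)$ of a long root in a
single simple factor $\fs$ of level one. Call this subalgebra $\fa$ and its
centralizer in $\fs$ $\fc$. We have the decomposition defining the Wolf space
\cite{Wolf},
\begin{equation}
\fs=\fa\oplus\fc\oplus\fw~,\qquad\dim\fw=4(g^*-2)~,
\label{wolf}
\end{equation}
where $\fw$ consists of doublets of $\fa$ and $g^*$ is the dual Coxeter number of
$\fs$. The currents of $\fw$ have $t_0=\frac14-\frac3{20}=\frac1{10}$ and are
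$\tau$-odd. Those of $\fa$ and of its centralizer are $\tau$-even.

~

We conclude that {\em every $c=7/10$ supercurrent in $\cV$ has the form
\eqref{PhiA} or \eqref{PhiB}.}

\subsection{Compatibility with the Coset Structure}

Now assume (S1). The currents \eqref{Jtot} commute with $t$, so they are
$\tau$-even and $\fh$ preserves $\fp$ and $\fn$. Define an orthogonal involution
$\sigma$ of $\fg$ by
\begin{equation}
\sigma=+1~\mbox{ on }~\fl\equiv\fh\oplus\fp~,\qquad\sigma=-1~\mbox{ on }~\fn~.
\end{equation}
Then $\tau\psi^x=-\psi^{\sigma x}$. The linear and the cubic terms of \eqref{G}
transform separately, so (S2) is equivalent to
\begin{equation}
\tau J^x=J^{\sigma x}~,\qquad f(\sigma x,\sigma y,\sigma w)=f(x,y,w)
\label{S2}
\end{equation}
for $x,y,w\in\fm$.

Both relations extend to all of $\fg$. For $x\in\fh$ the fermionic part of
\eqref{Jtot} does not mix $\fp$ with $\fn$. It is therefore $\tau$-even, and so is
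$J^x$. Moreover $f(\fh,\fh,\fn)=f(\fh,\fp,\fn)=0$.

The second relation now says that $\sigma$ is an automorphism of $\fg$. The first
says that $\sigma$ preserves $\fg_0$, hence also $\fg_+$, and that it acts on
$\fg_+$ as $\tau$ acts on the currents.

It remains to express the fact that $\Phi$ commutes with $J_\tot$. For
\eqref{PhiA}, invariance under the zero modes means that $\fh$ acts on $\fp$
through the Lie algebra of $G_2$. For \eqref{PhiB} it means that $\fh$ normalizes
$\fa$ and that the map $\psi^a\mapsto I^a$ from $\fp$ to $\fa$ is
$\fh$-equivariant.

These conditions are also sufficient. In the first case $J^x_\tot$ is a
$(G_2)_1$ current plus a current commuting with the fermions of $\fp$. In the
second it is a combination of the $I^a+L^a$ plus a current commuting with both
$I^a$ and these fermions. Finally, equivalent orthogonal representations are
isometrically equivalent, by polar decomposition. So the metric on $\fp$ imposes
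no further condition.

We have shown that {\em the cone is supersymmetric if and only if $\fg$ has an
isometric automorphism $\sigma$ with $\sigma^2=1$, whose fixed algebra $\fl$
contains $\fh$, such that either
\begin{description}
\item[(A)] $\sigma=1$ on $\fg_+$, $\dim\fl/\fh=7$, and $\fh$ acts on $\fl/\fh$
through $G_2$; or
\item[(B)] $\fg$ has a factor \eqref{wolf} of level one, $\sigma=-1$ on $\fw$ and
$+1$ on its complement in $\fg_+$, and $\fl/\fh\cong\fa$ as representations of
$\fh$.
\end{description}}

Two reductions bring this to the form stated in the introduction.
\begin{enumerate}
\item Suppose that $\sigma\neq1$ on $\fg_0$, and write $\fg_0=\fl_0\oplus\fn_0$ for
its eigenspaces. This is a symmetric pair at level zero, whose supercoset has
$c=0$. The fermions of $\fn_0$ enter \eqref{Jtot} and \eqref{G} only through the
bilinears $-\frac i2f_{xab}\psi^a\psi^b$ with $x\in\fl_0$ and $a,b\in\fn_0$. These
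form a conformally embedded current algebra of $\fl_0$ \cite{GNO}. Regarding them
as bosonic currents turns \eqref{G} into the supercurrent of the pair
$(\fg_+\oplus\fl_0,\fh)$. The original coset is an extension of this one, with the
same $\cG$ and $\Phi$.
\item An ideal of $\fg$ contained in $\fh$ can be cancelled without changing $\cA$.
\end{enumerate}
From now on we assume that $\sigma=1$ on $\fg_0$ and that $\fh$ contains no
non-zero ideal of $\fg$. Factors of level zero are still allowed.

\subsection{Vacua of Type A}

Here $\sigma=1$, so $D=7$ and the isotropy algebra lies in that of $G_2$. The
levels are arbitrary. The compact, almost effective homogeneous seven-manifolds
with this property are classified, up to coverings, in Theorem 1 of
\cite{Reidegeld}, where the embeddings are also given. Table 1 reproduces the
list, with flat factors removed and the flat torus omitted. Its middle column
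consists exactly of the supersymmetric cosets of dimension $9-d$ found by ESY.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$d$ & $G$ semi-simple & $G$ not semi-simple\\\hline\hline
6 & $SU(2)$ & \\\hline
4 & $SU(3)/SU(2)=S^5$,~ $SU(2)^2/U(1)=T^{1,1}$ & \\\hline
3 & $SU(2)^2$,~ $SU(2)^3/SU(2)_{\rm diag}$,~ $SU(3)/U(1)^2$, &
$(SU(2)^2\times U(1))/U(1)$\\
 & $SO(5)/U(2)=\mathbb{C}{\bf P}^3$,~ $G_2/SU(3)$ & \\\hline
2 & $SO(7)/G_2$,~ $SU(4)/SU(3)$,~ $SU(3)/U(1)$, & $(SU(3)\times U(1))/U(1)^2$\\
 & $SO(5)/SO(3)$ (three embeddings), & $(SO(5)\times U(1))/U(2)$\\
 & $SU(2)^3/U(1)^2=Q(1,1,1)$, & \\
 & $(SU(3)\times SU(2))/U(2)=M^{110}$ or $N(1,1)$, & \\
 & $(SO(5)\times SU(2))/SU(2)^2=S^7$ & \\\hline
\end{tabular}
\end{center}
\caption{The cosets of type A.}
\end{table}

\subsection{Vacua of Type B}

Write $\fg=\fs\oplus\fg'$, so that $\fl=\fa\oplus\fr$ with $\fr=\fc\oplus\fg'$. Let
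$S$ and $C$ be the groups of $\fs$ and $\fc$. For $S=SU(n)$, $SO(n)$, $Sp(n)$, the
group $C$ is locally $U(n-2)$, $SU(2)\times SO(n-4)$, $Sp(n-1)$. For $S=G_2$, $F_4$,
$E_6$, $E_7$, $E_8$ it is $SU(2)$, $Sp(3)$, $SU(6)$, $SO(12)$, $E_7$.

Let $\pi:\fh\to\fa$ be the projection. Its kernel acts trivially on $\fa$, hence
on $\fp\cong\fa$. It is therefore an ideal of $\fl$, and
\begin{equation}
\fr=\ker\pi\oplus\fr'
\end{equation}
for an ideal $\fr'$. The condition $\dim\fl/\fh=3$ becomes
\begin{equation}
\dim\fr'=\dim\pi(\fh)\in\{0,1,3\}~.
\end{equation}
We take these possibilities in turn. In each solution below the isomorphism
$\fl/\fh\cong\fa$ is immediate.

~

\noindent{\bf 1. $\pi(\fh)=0$ : the tri-Sasakian series}

Here $\fh=\fr$, which forces $\fg'=0$. We obtain
\begin{equation}
G/H=S_1/C~,
\label{B1}
\end{equation}
where the subscript is the level. These are the homogeneous tri-Sasakian spaces
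\cite{BG}.

~

\noindent{\bf 2. $\pi(\fh)=u(1)$ : the twistor series}

Now $\fr'$ is central in $\fr$. The intersection $\ker\pi\cap\fg'$ is an ideal of
$\fg$ and must vanish, so $\dim\fg'\leq1$.

If $\fg'=u(1)$, then $\fh$ has codimension one in $\pi(\fh)\oplus\fc\oplus\fg'$ and
does not contain $\fg'$. It is the graph of a homomorphism
$\pi(\fh)\oplus\fc\to u(1)$. When this homomorphism vanishes, $\fg'$ is a flat
direction, and we have a $d=3$ vacuum with
\begin{equation}
G/H=S_1/(C\times U(1))~.
\label{B2}
\end{equation}
This is the twistor space of the Wolf space. A non-zero homomorphism gives a
circle bundle $(S_1\times U(1))/(C\times U(1))$ over it.

If $\fg'=0$, then $\fc$ has a center, so $S=SU(n)$ with $n\geq3$. We obtain the
circle bundles $SU(n)_1/(SU(n-2)\times U(1))$, where the $U(1)$ is not contained
in $C$. They generalize the Aloff--Wallach spaces.

~

\noindent{\bf 3. $\pi(\fh)=\fa$, $\fr'\subset\fg'$ : the squashed series}

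Whenever $\pi(\fh)=\fa$, the algebra $\fh/\ker\pi$ is the graph of a homomorphism
$\fa\to\fr'$. Since $\fl/\fh\cong\fr'$ must be a triplet, this is an isomorphism.
So $\fr'\cong su(2)$ is a simple factor of either $\fg'$ or $\fc$. In the first case
$\fg'=\fr'$, and
\begin{equation}
G/H=\frac{S_1\times SU(2)_k}{C\times SU(2)_{\rm diag}}~,\qquad k=0,1,2,\ldots~.
\label{B3}
\end{equation}
For $S=SU(2)$ this is the three-dimensional $Spin(7)$ model of ESY. For $S=SU(3)$
and $SO(5)$ it is their squashed $N(1,1)$ and $S^7$ with $k_1=1$.

~

\noindent{\bf 4. $\pi(\fh)=\fa$, $\fr'\subset\fc$}

Here $\fg'=0$ and $C=SU(2)'\times C'$ locally. Thus
\begin{equation}
G/H=S_1/(C'\times SU(2)_{\rm diag})~.
\label{B4}
\end{equation}
Let $j$ be the embedding index of $SU(2)'$ in $S$. From the list of the groups $C$
the solutions are
\begin{equation}
\frac{SO(n)}{SO(3)\times SO(n-4)}~~(n\geq5)~,\qquad
\frac{SO(7)}{SU(2)\times SU(2)}~,\qquad\frac{G_2}{SU(2)}~,
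\end{equation}
with $j=1,2,3$ respectively.

~

This completes the classification. Let us compute the central charges. Put
\begin{equation}
N=g^*+1~.
\end{equation}
For a unit vector $x\in\fs$ we have $\|J^x\|^2=1/N$ and
$-\frac12{\rm Tr}\,({\rm ad}\,x)^2=g^*/N$. If $x\in\fa$, the latter consists of
$2/N$ from $\fa$ and $(g^*-2)/N$ from $\fw$. For \eqref{B1}, where $D=4g^*-5$, we
find
\begin{equation}
\frac23c_\cM=\|\cG\|^2=\frac{(4g^*-5)+2+3(g^*-2)}N=7-\frac{16}N~.
\end{equation}
Hence $Q^2=8/N$. The other families differ from this one by super WZW factors in
the numerator and the denominator. A $U(1)$ has $c=\frac32$, and an $SU(2)$ of
bosonic level $k$ has $c=\frac92-\frac6{k+2}$. This gives table 2.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}\hline
family & $d$ & $\dim G/H$ & $Q^2$ & $\nu$ & holonomy\\\hline\hline
\eqref{B1} & 2 & $4g^*-5$ & $\frac8N$ & $3+1$ & $Sp(2)$\\\hline
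\eqref{B2} & 3 & $4g^*-6$ & $\frac8N$ & $2$ & $G_2$\\\hline
\eqref{B3} & 2 & $4g^*-5$ & $\frac8N+\frac2{k+2}-\frac2{N+k+2}$ & $1$ &
$Spin(7)$\\\hline
\eqref{B4} & 2 & $4g^*-5$ & $\frac8N+\frac2{j(j+1)N}$ & $1$ & $Spin(7)$\\\hline
\end{tabular}
\end{center}
\caption{The cosets of type B. The last two columns are derived in section 4,
where $\nu$ is the number of spin fields. The circle bundles over \eqref{B2} have
$d=2$, $Q^2=8/N$ and $\nu=2$.}
\end{table}

We end this section with two consequences for cosets of the geometrical
dimension $9-d$ at positive levels.
\begin{enumerate}
\item Type B has $D=7$ only for $g^*=3$. Then $\fw$ is four-dimensional, and $H$
acts on $\fm\cong\fa\oplus\fw$ through $SO(4)\subset G_2$. The sufficient condition
of \cite{SY} is therefore also necessary, and there are no accidental solutions
of (S1), (S2) at special positive levels.
\item For semi-simple $G$, the CFT cone is supersymmetric exactly when the simply
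connected space $G/H$ has an invariant metric with a $G$-invariant real Killing
spinor. Indeed, an invariant spinor puts the isotropy inside $G_2$. Conversely,
each entry in the middle column of table 1 has an invariant tri-Sasakian,
Sasaki--Einstein, nearly K\"ahler or weak $G_2$ structure (see \cite{FKMS,ESY}).
The $G$-invariance accounts for the observation of ESY that different coset
presentations of a round sphere behave differently.
\end{enumerate}

\section{Supercharges and Holonomy Algebras}

\subsection{Counting of Supercharges}

The spin fields lie in the $\tau$-twisted vacuum module of $\cV$. For type A it is
obtained by putting the seven fermions of $\fp$ in the Ramond sector. For type B
we do this for the three fermions of $\fp$, and also interchange the two modules of
$SU(2)_1$. The ground states have weight $\frac7{16}$ or
$\frac3{16}+\frac14=\frac7{16}$. They transform as ${\bf8}={\bf1}+{\bf7}$ under $G_2$,
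or as ${\bf2}\otimes{\bf2}={\bf1}+{\bf3}$ under the diagonal $SU(2)$. In both cases
this is $\br\oplus\fp$ as a representation of $H$.

The currents $J_\tot$ are untwisted, so the $H$-invariant ground states are fields
of the coset. Apart from the usual doubling by fermion parity, their number is
\begin{equation}
\nu=1+\dim\fp^H~.
\end{equation}
On them $\cG_0^2=\frac7{16}-\frac{c_\cM}{24}=\frac{Q^2}8$. This is the relation from
which a BRST invariant supercharge is constructed in section 2.2 of \cite{ESY}.
The sign of $\cG_0$ determines its chirality. The GSO projection acts only on the
tri-critical Ising factor and the Liouville fermion, and the conformal blocks
cancel by the same character identities as there.

For type B we have $\dim\fp^H=3,1,0,0$ in the four families. In the first family,
\begin{equation}
\cG_0=\sqrt{\frac2N}\left(I^a_0\psi^a_0-i\psi_0^1\psi_0^2\psi_0^3\right)
\end{equation}
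on the ground states. Taking $\sqrt2\,\psi_0^a$ to be the Pauli matrices gives
$\cG_0=1/\sqrt N$ on the triplet and $-1/\sqrt N$ on the singlet. This confirms
$Q^2=8/N$. It is also the $3+1$ pattern of the $Sp(2)$ models $SU(3)/U(1)$ and
$SO(5)/SO(3)$, in agreement with the general sufficient conditions of
\cite{AGS,ESY}.

\subsection{The $Spin(7)$ and $G_2$ Algebras on the Cone}

Spacetime SUSY is known to lead to the algebras of \cite{SV} for compact internal
theories \cite{MMS}, and the linear dilaton case was discussed in
\cite{Sriharsha}. For general cosets of type A their closure was conjectured in
\cite{SY}. We give a direct argument which covers both types, for a suitable
choice of $\Phi$.

~

\noindent{\bf 1. Choice of $\Phi$}

The solutions of (S1), (S2) with a given $\tau$ form a compact set. Choose one that
maximizes $\ip{\cG}{\Phi}$. For $u\in\fp^H$, the current $P^u$ is a $\tau$-even
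element of $\cA$, so $e^{isP_0^u}$ preserves this set. Therefore
\begin{equation}
0=\ip{\cG}{P^u_0\Phi}=\ip{\cG}{-t_{-1}\psi^u+\tfrac15\partial\psi^u}
=-\ip{t_1\cG}{\psi^u}~.
\end{equation}
The $\psi^u$ span the $\tau$-odd states of weight $1/2$ in $\cA$, so $t_1\cG=0$. If
$\fp^H=0$ this is automatic. By (S2) we can then write
\begin{equation}
\cG=\alpha\Phi+\cG'~,
\end{equation}
where $\cG'$ is a superprimary of $(\Phi,t)$ with weight $1/10$.

Let $T$ be the stress tensor of $\cM$. From $\cG_{-1/2}\cG=2T$ and
$\cG_{1/2}t=t_0\cG$ we get $\ip{\cG}{t_0\cG}=2\ip tT=7/10$. That is,
\begin{equation}
\frac32\cdot\frac{7\alpha^2}{15}
+\frac1{10}\left(\frac{2c_\cM}3-\frac{7\alpha^2}{15}\right)=\frac7{10}~.
\end{equation}
With \eqref{crit} this gives $49\alpha^2=15Q^2$. In particular $Q$ is always real.
Changing the sign of $\Phi$ if necessary, we take $\alpha=-\sqrt{15}\,Q/7$.

~

\noindent{\bf 2. $Spin(7)$ holonomy}

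Let $\psi$ be the Liouville fermion and $T_\psi$ its stress tensor. The field
\begin{equation}
e=\frac18\left(5t+T_\psi+i\sqrt{15}\,\psi\Phi\right)
\label{ising}
\end{equation}
is the Ising stress tensor of \cite{SV}. The supercurrent of $\br_\phi\times\cM$ is
\begin{equation}
\cG_\tot=i\psi\partial\phi+\cG'+v~,\qquad v=iQ\partial\psi+\alpha\Phi~.
\end{equation}
The first two terms are Ising primaries, of weights $\frac18\cdot\frac12$ and
$\frac58\cdot\frac1{10}$. For the last one we compute
\begin{align}
8e_1v&=i\Big(Q+\frac{7\alpha}{\sqrt{15}}\Big)\psi=0~,\\
8e_0v&=i\Big(\frac32Q+\frac{7\alpha}{\sqrt{15}}\Big)\partial\psi
+\Big(\sqrt{15}\,Q+\frac{15}2\alpha\Big)\Phi=\frac12v~.
\end{align}
So $\cG_\tot$ is an Ising primary of weight $1/16$. Since $e$ does not involve
$\phi$, it acts unitarily, and
\begin{equation}
e_{-1}^2\cG_\tot=\frac34e_{-2}\cG_\tot~.
\label{null}
\end{equation}

These facts determine all OPE's of $\cG_\tot$, $e$ and the superpartner
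\begin{equation}
M=(\cG_\tot)_{-1/2}\,e=\frac1{16}\partial\cG_\tot-e_{-1}\cG_\tot~.
\end{equation}
The OPE $e\times M$ follows from the Virasoro algebra of $e$, and closes by
\eqref{null}. The OPE $\cG_\tot\times M$ follows from the $\cN=1$ algebra at $c=12$.
The OPE $M\times M$ is obtained by applying the derivation $(\cG_\tot)_{-1/2}$ to
$e\times M$. The same input holds in the free field realization of \cite{SV}, so the
result is their $Spin(7)$ algebra.

~

\noindent{\bf 3. $G_2$ holonomy}

For $d=3$ let $(X,\chi)$ be the flat superfield. We have $\chi\in\fp$, because
$\sigma=1$ on the center of $\fg$. Realizing $SU(2)_1$ by four auxiliary fermions
turns \eqref{PhiB} into \eqref{PhiA}. In both types, \eqref{ising} is thus a
$Spin(7)$-invariant expression in eight fermions. As $Spin(7)$ is transitive on
$S^7$, we may equally write
\begin{equation}
e=\frac18\left(5t'+T_\chi+i\sqrt{15}\,\chi\Phi'\right)~,
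\end{equation}
with a tri-critical pair $(\Phi',t')$ independent of $\chi$.

The field $\cG_\cone=\cG_\tot-i\chi\partial X$ is again an Ising primary of weight
$1/16$. Sorting the equation $e_0\cG_\cone=\cG_\cone/16$ by $\chi$ oscillators gives
\begin{equation}
t'_0\cG_\cone=\frac1{10}\cG_\cone~,\qquad
\Phi'_{1/2}\cG_\cone=\Phi'_{3/2}\cG_\cone=0~.
\end{equation}
The null vectors of this module make $\Phi'_{-1/2}t'_{-1}\cG_\cone$ proportional to
$\Phi'_{-3/2}\cG_\cone$, and $t'^{\,2}_{-1}\cG_\cone$ proportional to
$t'_{-2}\cG_\cone$. The preceding argument then gives the $G_2$ algebra at
$c=21/2$.

\section{Marginal Deformations: Ramond Ground States of the Twistor Series}

ESY associate a marginal operator of cosmological constant type to each Ramond
ground state of $\cM$. We count these states for the $G_2$ cones \eqref{B2}. In this
section $\cM$ does not include the flat direction, so that
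\begin{equation}
c_\cM=9-\frac{24}N~.
\label{ctw}
\end{equation}

The automorphism $\sigma$ is the adjoint action of the element $-1$ of the long
root $SU(2)$, and this element lies in $U(1)\subset H$. Hence $\tau=(-1)^F$ on $\cA$,
and the relevant Ramond sector is the usual one. Moreover \eqref{B2} is a
Kazama--Suzuki model of equal rank. If the center $Z$ of the simply connected
group $S$ acts freely on the set $P_1$ of level one weights, the number of Ramond
ground states is \cite{LVW,FS}
\begin{equation}
\mu=\frac{|P_1|}{|Z|}\,\frac{|W_S|}{|W_H|}~.
\end{equation}
The Weyl group $W_H$ is the stabilizer of the highest root, so the second factor is
the number of long roots. For simply laced $S$ we have $|P_1|=|Z|$, and
\begin{equation}
\mu=\mbox{the number of roots of }S~.
\end{equation}
For $F_4$ we have $|P_1|=2$ and $|Z|=1$, so $\mu=48$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
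$G/H$ & $\dim G/H$ & $N$ & $c_\cM$ & $\mu$ & $(N-1)(N-2)$\\\hline\hline
$F_4/(Sp(3)\times U(1))$ & 30 & 10 & $33/5$ & 48 & 72\\\hline
$E_6/(SU(6)\times U(1))$ & 42 & 13 & $93/13$ & 72 & 132\\\hline
$E_7/(SO(12)\times U(1))$ & 66 & 19 & $147/19$ & 126 & 306\\\hline
$E_8/(E_7\times U(1))$ & 114 & 31 & $255/31$ & 240 & 870\\\hline
\end{tabular}
\end{center}
\caption{Four exceptional $G_2$ cones.}
\end{table}

Different cosets can define the same CFT, so we should check that table 3 is not
a rewriting of table 1. The models of table 3 have no free fermion, since
$\fm^H=0$. Four six-dimensional entries of table 1 share this property, and their
ground states are counted in section 4.4 of \cite{ESY}.
\begin{enumerate}
\item $SU(3)_k/U(1)^2$ and $SO(5)_k/U(2)$ have $c=9-24/(k+3)$, so \eqref{ctw}
requires $k=N-3$. They have $(N-1)(N-2)$ ground states, or three times as many for
$SU(3)$ without field identification. This exceeds $\mu$ in every row.
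\item $(G_2)_k/SU(3)$ has $c=9-32/(k+4)$. This would require $N$ to be divisible by
3, which is not the case.
\item $SU(2)^3/SU(2)$ has $c=9-\sum_i6/N_i+6/\sum_iN_i$, with $N_i=k_i+2$. Then
\eqref{ctw} implies $\min N_i<3N/4$. The number of ground states is
$\gcd(N_1,N_2,N_3)-1<N<\mu$.
\end{enumerate}
The four exceptional models are therefore distinct from all the six-dimensional
coset models of ESY.

\section{Discussions}

We have determined all supercosets whose chiral algebra satisfies the tri-critical
Ising criterion. The octonionic solution allows arbitrary levels and fixes the
dimension. The quaternionic solution fixes one level and leaves the dimension
unbounded. Through the replacement $\br^{1,1}\times\br_\phi\to AdS_3$
\cite{GKP,ESY}, the same list applies to strings on $AdS_3\times G/H$. There the
family \eqref{B1} has $\cN=3$ spacetime superconformal symmetry, and \eqref{B3} and
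\eqref{B4} have $\cN=1$.

Our theorem requires $\Phi$ to lie in $\cA$. A non-diagonal modular invariant can
enlarge $\cA$, and the $\cN=2$ vacua of \cite{GKP} over general Kazama--Suzuki models
arise in this way. A standard worldsheet argument, which is not part of the proof
above, indicates that nothing else is missed when the additional fields are simple
currents. In that case the holomorphic fields, including the spin fields, are
graded by an abelian group, with $\cA$ as the neutral NS part. Since $\cG_0$ is
neutral, we can choose a spin field $\Sigma$ of definite charge which is an
eigenvector of $\cG_0$. If $\Sigma$ is proportional to $\Sigma^\dagger$, the current
$\Phi$ in $\Sigma\times\Sigma^\dagger$ is neutral, and the coset is on our list.
Otherwise $\Sigma$ and $\Sigma^\dagger$ give two supercharges of equal chirality, and
$\cM/U(1)$ has $\cN=2$ supersymmetry \cite{GP}.

Three questions remain open.
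\begin{enumerate}
\item We have not classified extensions of $\cA$ by fields other than simple
currents. The derivation of \eqref{PhiA} and \eqref{PhiB} remains valid for any
unitary bosonic extension of the current algebra of $G$. Extensions involving $H$
need a different method.
\item For classical $S$ we expect type B to be related to type A at higher level by
level-rank duality \cite{KS,FS}, possibly combined with an orbifold. For example,
\eqref{B2} with $S=SU(N-1)$ has $\mu=(N-1)(N-2)$, as does $SU(3)_{N-3}/U(1)^2$. We
have not proved these equivalences. Nor does section 5 exclude orbifold relations
for the exceptional groups.
\item The cosets of table 3 have no large volume limit, and we do not know which
seven-dimensional singularities they describe. The counting of their marginal
operators by roots suggests an ADE family of $G_2$ singularities, which it would be
interesting to identify.
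\end{enumerate}

\end{document}
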